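\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Aninf}{\mathbf{An}(\CC)_\infty}
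\newcommand{\FC}{\mathbf{C}^+(\mathbf{F}A\text{\normalfont-mod})}
\newcommand{\DF}{\mathbf{D}^+_1(\mathbf{F}A\text{\normalfont-mod})}

\title[The weight filtration as a derived limit]{The weight filtration of a complex analytic space\\ as a derived limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32C18 (primary), 32S35 (secondary).}
\keywords{weight filtration, derived limits, blow-ups, Gysin complex, analytic spaces}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cirici and Guill\'en that Deligne's weight filtration extends to the cohomology, with arbitrary coefficients, of complex analytic spaces with a class of compactifications. The filtered complex is defined by one formula, as the derived limit over all normal crossings pairs that map to the space. A vanishing lemma for Ext groups of presheaves replaces cubical descent, and a degeneration argument replaces the blow-up formula. The same method gives the singularity filtration.
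\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be the complement of a normal crossings divisor in a smooth compact variety $X$. Deligne \cite{DeII} obtained the weight filtration of $H^*(U;\QQ)$ from the Leray spectral sequence of $U\hookrightarrow X$, and he reached singular varieties by means of hypercoverings \cite{DeIII}. Hodge theory shows that the result is independent of all choices. That argument is not available for integer coefficients, nor for manifolds which are not K\"ahler.

Gillet and Soul\'e \cite{GS} treated integer cohomology with compact supports by K-theoretic methods. Guill\'en and Navarro Aznar \cite{GN} then proved a general criterion for extending functors from smooth to singular varieties, and Totaro \cite{To} pointed out that it applies to analytic spaces. Cirici and Guill\'en \cite[Theorem 6.1]{CG} constructed the weight filtration on $H^*(U;A)$, for any commutative ring $A$ and any complex analytic space $U$ with a class of compactifications. Their proof has two parts. One is an analytic version of the criterion of \cite{GN}, which rests on descent categories and cubical hyperresolutions. The other is a computation of Gysin complexes under blow-ups, which rests on the blow-up formula with its Chern class term.

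Other approaches are now known. Murayama \cite{Mu} extended the cubical method to further categories of spaces, using weak factorization. For algebraic varieties, Kuijper \cite{Ku} proved an extension criterion in terms of hypersheaves, and there are motivic constructions by Bondarko \cite{Bo}, Haine and Pstr\k{a}gowski \cite{HP}, and Annala and Pstr\k{a}gowski \cite{AP}.

In this note we prove the theorem of Cirici and Guill\'en (Theorem \ref{weight}) from Hironaka's theorems and standard homological algebra. Instead of choosing a resolution of $U$, we set
$$\Ww'(U_\infty)=\operatorname*{\Rr lim}_{(S,V),\ V\to U}\ \Rr\Gamma\bigl(S,(\Rr j_*A_V,\tau)\bigr).$$
Here $j:V\hookrightarrow S$ runs over the complements of normal crossings divisors in compact connected manifolds, and $V\to U$ over the holomorphic maps which are meromorphic on $S$. This is a functor to filtered complexes, so there is no independence of choices to prove and nothing to rectify. The $E_2$-term of its spectral sequence consists of Ext groups of presheaves, and the theorem reduces to two facts.
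\begin{enumerate}[(a)]
\item A presheaf whose sections die under blow-ups has no Ext groups into a complex that is compatible with smooth blow-ups (Lemma \ref{vanishing}). This takes the place of the extension criterion.
\item The Gysin complex is compatible with smooth blow-ups (Proposition \ref{blowup}). In the essential case, both spectral sequences involved have only two columns at $E_2$, so they can be read off from their common abutment. We need neither the blow-up formula nor a formula for the functoriality of the Gysin complex.
\end{enumerate}

Several ideas come from earlier work. The induction on the degree in (a) is modelled on Voevodsky's treatment of sheaves with transfers that vanish in the cdh topology \cite[Lecture 13]{MVW}. Right Kan extension from smooth proper varieties is used by Zhang \cite[Lemma 2.1.4]{Zh}, who passes through hypersheaves. Statement (b) is \cite[Proposition 4.5]{CG}, which adapts an argument of \cite{GN}; see \cite{MP} for the real case. We keep from \cite{CG} the trace argument and the induction on the components of the boundary. What we add is the degeneration argument, and the observation that for the derived limit, (a) suffices and has a direct proof with no Grothendieck topology.

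Section \ref{prelim} fixes the terminology and states the results that we quote. Section \ref{limits} defines the derived limit. Sections \ref{extension} and \ref{gysin} prove (a) and (b), and Section \ref{secweight} deduces the theorem. In Section \ref{secsing}, which is not needed for the weight filtration, we change the index category and obtain the singularity filtration of \cite[Theorem 5.1]{CG}.

\section{Preliminaries}\label{prelim}

Analytic spaces are complex, reduced, Hausdorff, second countable and of finite dimension. We fix a commutative ring $A$, and all cohomology has coefficients in $A$.

\begin{nada}[Pairs]
A \emph{pair} $(X,U)$ consists of a compact analytic space $X$ and the complement $U$ of a closed analytic subset. Morphisms are holomorphic maps that respect the open parts. A pair is \emph{smooth} if $X$ is a manifold and $X-U$ is a union of smooth divisors with normal crossings.

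Two pairs with the same open part $U$ are equivalent if a third one dominates both, and $U_\infty$ denotes an equivalence class. These classes are the objects of the category $\Aninf$ of \cite[Definition 3.8]{CG}. A morphism $U_\infty\to U'_\infty$ is a holomorphic map $U\to U'$ that extends to some representatives. Equivalently, its graph has analytic closure in $X\times X'$, for any representatives $X$ and $X'$.

Let $Y\subset X$ be a closed analytic subset, and let $f:\wt X\to X$ be a proper map which is an isomorphism over $U-Y$. Put $\wt U=f^{-1}(U)$ and $\wt Y=f^{-1}(Y)$. We call
\begin{equation}\label{square}
\begin{CD}
(\wt Y,\wt U\cap\wt Y)@>>>(\wt X,\wt U)\\
@VVV @VV{f}V\\
(Y,U\cap Y)@>>>(X,U)
\end{CD}
\end{equation}
an \emph{acyclic square}. The acyclic squares of $\Aninf$ are the images of these. Acyclic squares of analytic spaces are defined in the same way, with $U=X$ and without compactness.
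\end{nada}

\begin{defi}
A \emph{test pair} is a smooth pair $T=(S,V)$ with $S$ connected and non-empty. We put $\dim T=\dim S$, and write $\Tt$ for a small category equivalent to that of test pairs.

Let $Y\subsetneq S$ be a connected closed submanifold having normal crossings with $S-V$. Blowing up $Y$ gives an acyclic square, which we call \emph{elementary}. We denote its corners by $T$, $\wt T$, $T_Y$ and $T_E$, where $E$ is the exceptional divisor. All four are test pairs, except that $T_Y$ and $T_E$ have empty open part when $Y\subset S-V$. A \emph{tower} over $T$ is a finite composite $T'\to T$ of such blow-ups.
\end{defi}

\begin{nada}[Hironaka's theorems]
We use the following two results.
\begin{enumerate}
\item[(H1)] Let $(X,U)$ be a pair with $U$ dense, and let $Y=\mathrm{Sing}\,X\cup(X-U)$. There is an acyclic square \eqref{square} with $(\wt X,\wt U)$ smooth and $\wt Y$ nowhere dense. If $(X,U)$ is algebraic, the square can be chosen algebraic.
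\item[(H2)] Let $S$ be a connected manifold with a simple normal crossings divisor $D$, let $\Gamma\to S$ be a proper modification, and let $O\subset S$ be open and relatively compact. Some finite composite $O'\to O$ of blow-ups, along nowhere dense smooth centres having normal crossings with the preimages of $D$, factors through $\Gamma$.
\end{enumerate}
The first is resolution of singularities \cite{Hi1,Wl}. It allows induction on $\dim U$, since we may always replace $X$ by the closure of $U$. The second is the Chow--Hironaka lemma: by \cite[Corollary 2]{Hi2}, $\Gamma$ is dominated by a locally finite sequence of blow-ups of coherent ideals, and one principalizes these ideals in turn, relative to the boundary \cite{Hi1,Wl}. For a test pair we take $O=S$, and (H2) gives a tower.
\end{nada}

\begin{nada}[Cochains and traces]\label{topology}
Let $\Gg$ denote the Godement resolution. The complex $C^*(U)=\Gamma(U,\Gg A_U)$ is functorial in $U$, and it computes the singular cohomology of an analytic space. By proper base change, $C^*$ takes an acyclic square of analytic spaces to a square with acyclic total complex. This gives the usual Mayer--Vietoris sequence.

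Let $f:\wt X\to X$ be a proper modification of manifolds. Direct image in Borel--Moore homology and Poincar\'e duality give a \emph{trace} $f_!:H^n(\wt X)\to H^n(X)$. It commutes with restriction to open subsets of $X$, and $f_!f^*=1$ because $f$ has degree one.
\end{nada}

\section{Derived limits of filtered complexes}\label{limits}

In this section we describe the derived limit by an explicit complex and compute its $E_2$-term.

\begin{nada}
Let $\FC$ be the category of bounded below complexes of $A$-modules with an increasing filtration $W$ which is finite in each degree. We write $E_1^{p,q}(K)=H^{p+q}(\Gr_{-p}K)$. An \emph{$E_1$-quasi-isomorphism} is a morphism which is bijective on $E_2$. It therefore induces a filtered isomorphism in cohomology. Inverting these morphisms gives the category $\DF$.

For a cosimplicial filtered complex $K^\bullet$ in non-negative degrees, let $\s K^\bullet$ be the total complex with Deligne's diagonal filtration $W_m\s K^\bullet=\bigoplus_aW_{m+a}K^a[-a]$. The cosimplicial differential lowers this filtration by one. So it vanishes on $E_0$ and contributes to $d_1$, and
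\begin{equation}\label{tot}
E_1^{*,q}(\s K^\bullet)=\mathrm{Tot}\,E_1^{*,q}(K^\bullet).
\end{equation}

We call a commutative square of filtered complexes \emph{$E_1$-acyclic} if, for every $q$, the square of the complexes $E_1^{*,q}$ has acyclic total complex. Such a square has a Mayer--Vietoris sequence of $E_2$-terms. Its own total complex is acyclic too, since $E_2=0$ for the diagonal filtration.
\end{nada}

\begin{nada}
For an open subset $j:U\hookrightarrow X$ of a topological space, put
$$\Ww(X,U)=\Rr\Gamma\bigl(X,(\Rr j_*A_U,\tau)\bigr):=\Gamma\bigl(X,\Gg(j_*\Gg A_U,\tau)\bigr),$$
where $\tau$ is the filtration by truncations. This is a contravariant functor to $\FC$, and there is a natural quasi-isomorphism $C^*(U)\to\Ww(X,U)$. In degree $n$ we have $W_{-1}=0$, and $W_{n+1}$ is everything. We \emph{define} the Gysin complex by
$$G^q(X,U)=E_1^{*,q}(\Ww(X,U)),\qquad\text{so that}\qquad G^q(X,U)^{-k}=H^{q-2k}(X,R^kj_*A).$$
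It is functorial by construction, lies in degrees between $-q/2$ and $0$, and vanishes if $U=\emptyset$.
\end{nada}

\begin{nada}\label{bar}
Presheaves are presheaves of abelian groups on $\Tt$. For a pair $(X,U)$, let $h(X,U)$ send $T$ to the free abelian group on $\Hom(T,(X,U))$. Likewise, let $h(U_\infty)$ send $(S,V)$ to the free abelian group on $\Hom(V_\infty,U_\infty)$. Both vanish if $U=\emptyset$. By Yoneda's lemma, $h(T)$ is projective for $T\in\Tt$, and $\Hom(h(T),F)=F(T)$.

A presheaf $P$ with free values has the projective bar resolution, whose $a$-th term is the sum of the $h(T_0)\otimes P(T_a)$ over all chains $T_0\to\dots\to T_a$ in $\Tt$. Accordingly, we define
$$L(P)=\s\Bigl([a]\mapsto\prod_{T_0\to\dots\to T_a}\Hom\bigl(P(T_a),\Ww(T_0)\bigr)\Bigr).$$
This is a contravariant functor of $P$. It takes values in $\FC$, because the bounds on the filtration of $\Ww(T)$ do not depend on $T$. Products are exact and $P(T_a)$ is free, so \eqref{tot} gives
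\begin{equation}\label{ext}
E_1^{*,q}(L(P))=\Rr\Hom(P,G^q),\qquad E_2^{p,q}(L(P))=\Ext^p(P,G^q).
\end{equation}

Pull-back defines natural \emph{augmentations}, with values in the summand $a=0$:
$$\Ww(X,U)\lra L(h(X,U)),\qquad C^*(U)\lra L(h(U_\infty)).$$
If $(X,U)$ is smooth, the first one is an $E_1$-quasi-isomorphism. This follows from \eqref{ext} and Yoneda's lemma, since $h(X,U)$ is the sum of the $h(T)$ over the components $T$ of $(X,U)$.
\end{nada}

\section{Extension criterion for complexes of presheaves}\label{extension}

In this section we pass from elementary squares to arbitrary acyclic squares.

\begin{defi}
A presheaf $P$ is \emph{negligible} if every section $s\in P(T)$ vanishes on some tower over $T$.
\end{defi}

Subobjects and quotients of negligible presheaves are negligible. Since towers can be composed, it suffices to check the condition on generators.

\begin{lem}\label{geometry}
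\begin{enumerate}[(1)]
\item In an acyclic square \eqref{square}, every morphism from a test pair to $(X,U)$ either factors through $Y$ or lifts to $(\wt X,\wt U)$ on some tower. The sequence
$$0\to h(\wt Y,\wt U\cap\wt Y)\to h(\wt X,\wt U)\oplus h(Y,U\cap Y)\to h(X,U)$$
is exact, and the cokernel of its last map is negligible.
\item For every pair, $h(X,U)\to h(U_\infty)$ is injective with negligible cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varphi:(S,V)\to(X,U)$ be a morphism from a test pair with $\varphi(S)\not\subset Y$. As $S$ is connected, $V-\varphi^{-1}(Y)$ is the complement of a nowhere dense analytic subset. On this open set $\varphi$ has a unique lift to $\wt X$. Hence $\varphi$ has at most one lift on $S$, and this gives exactness. The closure in $S\times_X\wt X$ of the graph of the partial lift is a proper modification of $S$. By (H2), $\varphi$ lifts on a tower.

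(2) The map is injective because $V$ is dense in $S$. Given $V_\infty\to U_\infty$, apply (H2) to the closure of its graph in $S\times X$.
\end{proof}

A complex of presheaves $G$ is \emph{compatible with blow-ups} if it takes every elementary square to a square with acyclic total complex. Here $G$ is taken to be zero on pairs with empty open part.

\begin{lem}\label{vanishing}
Let $G$ be a bounded below complex of presheaves which is compatible with blow-ups. Then $\Ext^i(P,G)=0$ for every negligible presheaf $P$ and every $i$.
\end{lem}

\begin{proof}
For an elementary square, let $Q$ be the cokernel of $h(\wt T)\oplus h(T_Y)\to h(T)$. Lemma \ref{geometry} shows that $Q$ is negligible and gives a projective resolution of it. The hypothesis on $G$ then says that $\Ext^*(Q,G)=0$.

We argue by induction on $i$, the claim being clear for $i\ll0$. Call a negligible presheaf \emph{good} if $\Ext^i(-,G)$ vanishes on it. Direct sums of good presheaves are good, and so is any negligible extension of one good presheaf by another. Quotients of a good presheaf $P$ are also good, by the exact sequence
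$$\Ext^{i-1}(N,G)\to\Ext^i(P/N,G)\to\Ext^i(P,G)$$
and the induction hypothesis for $N$. So if $P$ is negligible, the sum $P_0$ of its good subobjects is good, and $P/P_0$ has no non-zero good subobject.

Suppose that $P/P_0\neq0$, and choose a non-zero section $s$ over a test pair $T$ of least dimension. Some tower kills $s$. Replacing $T$ by the last stage at which $s$ is non-zero, we may assume that a single blow-up $\wt T\to T$ kills $s$. By minimality, $s$ also vanishes on $T_Y$. Hence $s:h(T)\to P/P_0$ factors through the good presheaf $Q$. Its image is a non-zero good subobject of $P/P_0$, which is a contradiction. Thus $P=P_0$.
\end{proof}

By the hyper-Ext spectral sequence, it follows that $\Rr\Hom(P_\bullet,G)$ is acyclic for every bounded above complex $P_\bullet$ with negligible homology.

\section{Blow-ups and the Gysin complex}\label{gysin}

In this section we show that $G^q$ is compatible with blow-ups. We begin with the residue sequence.

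\begin{lem}\label{residue}
Let $(X,U)$ be a smooth pair. Write $X-U=D_0\cup Z$, where $Z$ is a smooth union of components and $D_0$ is the union of the others, and put $U_0=X-D_0$. There is an exact sequence of complexes
$$0\to G^q(X,U_0)\to G^q(X,U)\to G^{q-2}(Z,Z\cap U_0)[1]\to0.$$
It is natural for maps $\varphi:X'\to X$ between such data for which $\varphi(U'_0)\subset U_0$, $\varphi(Z')\subset Z$, and $\varphi^*Z=Z'$ as divisors on $U'_0$.
\end{lem}

\begin{proof}
Let $j_0$, $j$ and $j_Z$ be the inclusions of $U_0$, $U$ and $Z\cap U_0$ in $X$. The Thom isomorphism for $Z\cap U_0\subset U_0$ gives a distinguished triangle
$$\Rr j_{0*}A\to\Rr j_*A\to\Rr j_{Z*}A[-1]\to.$$
Its first two maps induce morphisms of Gysin complexes. By the cohomology of punctured polydiscs, $R^kj_*A$ is the direct sum of the constant sheaves on the $k$-fold intersections of components of $X-U$. The sheaf $R^kj_{0*}A$ is the sum of the terms that do not involve $Z$. So the sequences
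$$0\to R^kj_{0*}A\to R^kj_*A\to R^{k-1}j_{Z*}A\to0$$
are split exact, and they remain exact after applying $H^{q-2k}(X,-)$. They are natural because, on $U'_0$, the map $\varphi$ pulls back the Thom class of $Z$ to that of $Z'$.
\end{proof}

\begin{prop}\label{blowup}
For every $q$, the complex $G^q$ is compatible with blow-ups.
\end{prop}

\begin{proof}
For the induction we allow disconnected spaces. Let $(X,U)$ be a smooth pair with boundary $D=D_1\cup\dots\cup D_r$, where each $D_i$ is smooth, possibly disconnected or empty. Let $Y$ be a nowhere dense closed submanifold having normal crossings with $D$, such that each $D_i$ either contains $Y$ or is transverse to it. The last condition is automatic when $Y$ is connected. Let $f:\wt X\to X$ be the blow-up of $Y$, with exceptional divisor $E$. We show by induction on $r$ that the total complex $M^q(X,D)$ of
$$G^q(X,U)\to G^q(\wt X,\wt U)\oplus G^q(Y,U\cap Y)\to G^q(E,\wt U\cap E)$$
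is acyclic.

\emph{The case $r=0$.} Here $G^q=H^q$. The trace shows that $f^*$ is injective, so the Mayer--Vietoris sequence breaks into short exact sequences, as required.

\emph{The case $r=1$ and $Y\subset D$.} Here $\wt U=U$, and we must show that $G^q(X,U)\to G^q(\wt X,U)$ is a quasi-isomorphism. Say that a smooth pair $(X',U')$ has \emph{two columns} if $E_2^{p,q}(\Ww(X',U'))=0$ for $p\neq-1,0$. This holds whenever the boundary is smooth. For such a pair the spectral sequence degenerates at $E_2$, so that
\begin{equation}\label{twocol}
E_2^{0,n}=\mathrm{Im}\bigl(H^n(X')\to H^n(U')\bigr),\qquad E_2^{-1,n+1}=\mathrm{Coker}\bigl(H^n(X')\to H^n(U')\bigr).
\end{equation}

Let $\widehat D$ be the strict transform of $D$. Then $E\cap\widehat D=\PP(N_{Y/D})$ is a hyperplane subbundle of $E=\PP(N_{Y/X})$. So $E-\widehat D\to Y$ is an affine bundle, and $H^*(E)\to H^*(E-\widehat D)$ is onto. By \eqref{twocol}, the complexes $G^q(E,E-\widehat D)$ have cohomology only in degree $0$. The residue sequence
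$$0\to G^q(\wt X,\wt X-\widehat D)\to G^q(\wt X,U)\to G^{q-2}(E,E-\widehat D)[1]\to0$$
now shows that $(\wt X,U)$ has two columns, as does $(X,U)$. Finally, $H^n(X)$ and $H^n(\wt X)$ have the same image in $H^n(U)$, because $(f_!\alpha)|_U=\alpha|_U$ for $\alpha\in H^n(\wt X)$. We conclude by \eqref{twocol}.

\emph{The remaining cases.} We can choose $Z=D_i$ so that either $Z$ is transverse to $Y$, or both $Z$ and some other $D_l$ contain $Y$. Let $D_0$ be the union of the divisors other than $Z$. The strict transform $\wt Z$ is the blow-up of $Z$ along the nowhere dense submanifold $Y\cap Z$. We have $f^*Z=\wt Z$ over $X-D_0$: in the first case by transversality, and in the second because $f$ is an isomorphism there.

Apply Lemma \ref{residue} to the divisors $Z\subset X$ and $\wt Z\subset\wt X$. If $Y\not\subset D_0$, apply it also to $Y\cap Z\subset Y$ and $E\cap\wt Z\subset E$. If $Y\subset D_0$, all the terms coming from $Y$ and $E$ are zero. We obtain an exact sequence
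$$0\to M^q(X,D_0)\to M^q(X,D)\to M^{q-2}(Z,D_0\cap Z)[1]\to0,$$
where the last term is formed with the centre $Y\cap Z$. The outer terms involve $r-1$ divisors, so they are acyclic.
\end{proof}

\section{Weight filtration}\label{secweight}

We now prove \cite[Theorem 6.1]{CG}. That theorem asks for a $\Phi$-rectified functor to $\DF$, in the sense of \cite[1.6]{GN}. A functor to $\FC$ can be applied termwise to diagrams, so it induces such a functor.

\begin{teo}\label{weight}
The contravariant functor
$$\Ww':\Aninf\lra\FC,\qquad\Ww'(U_\infty)=L(h(U_\infty)),$$
has the following properties.
\begin{enumerate}[(1)]
\item The augmentation induces a natural isomorphism $H^n(U;A)\cong H^n(\Ww'(U_\infty))$.
\item For smooth pairs $(X,U)$, there is a natural isomorphism $\Ww'(U_\infty)\cong\Ww(X,U)$ in $\DF$.
\item It takes acyclic squares to $E_1$-acyclic squares. In particular, an acyclic square of $\Aninf$ with corners $X_\infty$, $\wt X_\infty$, $Y_\infty$ and $\wt Y_\infty$ gives long exact sequences
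\begin{multline*}
\cdots\to E_2^{p,q}(\Ww'(X_\infty))\to E_2^{p,q}(\Ww'(\wt X_\infty))\oplus E_2^{p,q}(\Ww'(Y_\infty))\\
\to E_2^{p,q}(\Ww'(\wt Y_\infty))\to E_2^{p+1,q}(\Ww'(X_\infty))\to\cdots
\end{multline*}
\item For an algebraic variety $U$ and $A=\QQ$, the induced filtration on cohomology is Deligne's weight filtration after d\'ecalage.
\end{enumerate}
\end{teo}

\begin{proof}
By Proposition \ref{blowup}, Lemma \ref{vanishing} applies to each $G^q$. So Lemma \ref{geometry}(2) and \eqref{ext} show that
$$\Ww'(U_\infty)\lra L(h(X,U))$$
is an $E_1$-quasi-isomorphism for every pair. Together with \ref{bar}, this proves (2). In the same way, Lemma \ref{geometry}(1) gives (3).

The augmentation $C^*(U)\to\Ww'(U_\infty)$ is a quasi-isomorphism for smooth pairs, by the proof of (2). Its source and its target both take acyclic squares to squares with acyclic total complex. Now (1) follows from (H1) and the five lemma, by induction on $\dim U$.

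It remains to compare with Deligne's definition. Let $(X,U)$ be an algebraic compactification. Call a morphism of pairs a \emph{cover} if the open part of its source is the preimage of the open part of its target, and every morphism from a test pair to the target lifts on some tower. Covers are proper and surjective on the open parts, since a point is a test pair. By (H1), Lemma \ref{geometry}(1) and induction on the dimension, every algebraic pair is covered by a smooth algebraic pair. Deligne's inductive construction \cite[6.2.5]{DeIII} therefore gives a simplicial smooth pair $(X_\bullet,U_\bullet)$ over $(X,U)$ in which each term covers the corresponding term of the preceding coskeleton. Then $U_\bullet\to U$ is a proper hypercovering. By definition \cite[8.1.15, 8.2.2]{DeIII}, the weight filtration is the d\'ecalage of the filtration induced by $\s\Ww(X_\bullet,U_\bullet)$.

Fix a test pair $T$. By (H2), the towers $T'\to T$ form a directed set under domination. Filtered colimits commute with finite limits, so the covering condition says that
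$$\varinjlim\Hom\bigl(T',(X_\bullet,U_\bullet)\bigr)\lra\varinjlim\Hom\bigl(T',(X,U)\bigr)$$
is a trivial Kan fibration onto a discrete simplicial set. Hence the augmented complex $h(X_\bullet,U_\bullet)\to h(X,U)$ has negligible homology. Consider the morphisms
$$L(h(X,U))\lra\s L(h(X_\bullet,U_\bullet))\longleftarrow\s\Ww(X_\bullet,U_\bullet).$$
By \eqref{tot}, both are $E_1$-quasi-isomorphisms: the first by Lemma \ref{vanishing}, and the second by \ref{bar}. They are compatible with the augmentations, and (4) follows.
\end{proof}

\begin{defi}
The \emph{weight filtration} $W_qH^n(U;A)$ is the image of $H^n(W_{q-n}\Ww'(U_\infty))$ in $H^n(U;A)$.
\end{defi}

\begin{cor}
The weight filtration is functorial on $\Aninf$, and it satisfies $W_{-1}H^n=0$ and $W_{2n}H^n=H^n$. If $U$ is smooth, then $W_{n-1}H^n=0$. If $U$ is compact, then $W_nH^n=H^n$.
\end{cor}

\begin{proof}
The group $\Gr_q^WH^n$ is a subquotient of $E_2^{n-q,q}$. By \eqref{ext}, $E_2^{p,q}=0$ unless $q\geq0$ and $p\geq-q/2$. If $U$ is smooth, then $U_\infty$ is represented by a smooth pair, so $E_2^{p,q}=0$ for $p>0$. If $U$ is compact, then $E_2^{p,q}=0$ for $p<0$, by (H1), Theorem \ref{weight}(3) and induction on the dimension.
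\end{proof}

\begin{rmk}
Properties (2) and (3) are those which characterize the extension in \cite[Theorem 3.9]{CG}. So $\Ww'$ agrees with the functor constructed there. We have not used this fact.
\end{rmk}

\section{Singularity filtration}\label{secsing}

An analytic space is \emph{compactifiable} if it is the open part of some pair. The singularity filtration is functorial for all holomorphic maps between such spaces, so it requires non-compact test objects.

\begin{teo}[{\cite[Theorem 5.1]{CG}}]
There is a contravariant functor $\Ss'$ from compactifiable analytic spaces and holomorphic maps to $\FC$ with the following properties.
\begin{enumerate}[(1)]
\item There is a natural isomorphism $H^n(X;A)\cong H^n(\Ss'(X))$.
\item If $X$ is smooth, $\Ss'(X)$ is isomorphic in $\DF$ to the singular cochains of $X$ with the trivial filtration.
\item It takes acyclic squares to $E_1$-acyclic squares.
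\item If $X$ is compact, then $\Ss'(X)\cong\Ww'(X_\infty)$ in $\DF$. In particular, for a compact algebraic variety and $A=\QQ$, it induces Deligne's weight filtration after d\'ecalage.
\end{enumerate}
\end{teo}

\begin{proof}
Take as test objects the couples $(S,K)$, where $S$ is a connected manifold and $K\subset S$ is non-empty, compact, connected and subanalytic. Morphisms are the holomorphic maps that respect the compact sets. Replace the presheaf $\Ww$ by $(S,K)\mapsto\Ww(K,K)$, so that $G^q$ becomes $H^q(K)$ in degree $0$. Let $h(X)$ send $(S,K)$ to the free abelian group on the holomorphic maps $S\to X$. Define $\Ss'(X)=L(h(X))$ as in \ref{bar}.

Towers are now finite composites of steps of two kinds.
\begin{enumerate}[(i)]
\item Shrink $S$ to a connected open neighbourhood $O$ of $K$. The presheaf $Q=h(S,K)/h(O,K)$ is negligible, since a connected compact set has arbitrarily small connected neighbourhoods. Also $\Ext^*(Q,G^q)=0$, since $K$ is unchanged.
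\item Blow up a nowhere dense closed submanifold $Y\subset S$, and replace $K$ by its preimage. The role of $h(T_Y)$ is played by $\bigoplus h(Y_i,K_i)$, where the $K_i$ are the finitely many components of $K\cap Y$ and $Y_i$ is the component of $Y$ containing $K_i$. The same applies to $h(T_E)$. The case $r=0$ of Proposition \ref{blowup} does not use compactness. Applying it to the open neighbourhoods of $K$ and passing to the limit shows that $G^q$ is compatible with this blow-up.
\end{enumerate}
The proof of Lemma \ref{geometry}(1) applies both to the squares in (ii) and to acyclic squares of analytic spaces, with (H2) used on a relatively compact connected neighbourhood of $K$. Thus each step has an associated negligible presheaf $Q$ with $\Ext^*(Q,G^q)=0$. This is all that the proof of Lemma \ref{vanishing} needs, and (3) follows.

For (2) we may assume that $X$ is connected. Triangulate a smooth compactification subanalytically, compatibly with the boundary \cite{Hi3}, and remove smaller and smaller regular neighbourhoods of the boundary. This exhausts $X$ by compact subanalytic deformation retracts $K_1\subset K_2\subset\cdots$. Then $h(X)=\bigcup_nh(X,K_n)$, so $\Ext^p(h(X),G^q)=\varprojlim^pH^q(K_n)$. This group is $H^q(X)$ for $p=0$ and vanishes otherwise. Hence the augmentation $\Ww(X,X)\to\Ss'(X)$ is an $E_1$-quasi-isomorphism. Its source is filtered quasi-isomorphic to the singular cochains with the trivial filtration, which proves (2). Property (1) follows as in Theorem \ref{weight}, by applying (H1) to a compactification.

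Finally, let $X$ be compact. Restriction along the functor $(S,V)\mapsto(S,S)$, followed by the maps $\Ww(S,S)\to\Ww(S,V)$, defines a natural morphism from $\Ss'(X)$ to the complex $L(h(X,X))$ of Section \ref{limits}. It commutes with the augmentations, so it is an $E_1$-quasi-isomorphism when $X$ is smooth. By (H1) and induction on the dimension, it is one for every compact $X$. This proves (4).
\end{proof}

\end{document}
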